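\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Top}{\operatorname{top}_D}
\newcommand{\nD}[1]{\|#1\|_{(D)}}
\newcommand{\stp}{\stackrel{P}{\rightarrow}}
\newcommand{\std}{\stackrel{d}{\rightarrow}}
\newcommand{\bbr}{{\mathbb R}}
\newcommand{\bbz}{{\mathbb Z}}

\begin{document}

\title[Confidence bands for the entire extremogram]{Confidence Bands for the Entire Extremogram:\\ All Lags, All Thresholds, No Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Davis, Mikosch and Cribben \cite{DMC} used the stationary bootstrap to put confidence limits on the extremogram at finitely many lags and one threshold. We construct a band which covers the pre-asymptotic extremogram, with asymptotically exact probability, simultaneously at all lags up to half the sample size, at all thresholds and for all pairs of components. Neither regular variation nor an anti-clustering condition is needed: for a univariate series, geometric $\beta$-mixing and a continuous marginal distribution suffice. The construction uses no blocks. It remains valid when the serial dependence sits at unknown lags, possibly of the order of the sample size $n$, and requires only a bound $r$ on their number. For $k\le n^\kappa$ exceedances, $\kappa<2/3$, we prove that the distribution of the sample extremogram can be estimated consistently, uniformly over such models, if and only if $r=o(\sqrt k)$, whether or not the lags are known.

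\section{Introduction}

A plot of the sample extremogram is read like a correlogram. One scans many lags for spikes, and repeats the exercise at several thresholds and for several pairs of series. The confidence limits drawn on such plots should be valid for the whole search.

For a real-valued strictly stationary sequence $(X_t)$, the {\em pre-asymptotic extremogram} (PA-extremogram) and the {\em extremogram} of Davis and Mikosch \cite{DM} for the upper tail are
\[
\rho_u(h)=P(X_h>u\mid X_0>u)\qquad\mbox{and}\qquad \rho(h)=\lim_{u\to\infty}\rho_u(h)\,.
\]
The first is often the quantity of practical interest. We estimate it by
\begin{equation}\label{eq:sext}
\wh\rho_u(h)=\frac{\sum_{t=1}^{n-h}I_{\{X_t>u,\,X_{t+h}>u\}}}{\sum_{t=1}^{n-h}I_{\{X_t>u\}}}\,,
\end{equation}
where both sums stop at $n-h$ because $h$ may be large. Write $k=nP(X_0>u)$. Davis, Mikosch and Cribben \cite{DMC} showed that the stationary bootstrap of Politis and Romano \cite{PR} reproduces the normal limit of $\sqrt k\,(\wh\rho_u(h)-\rho_u(h))$. Drees \cite{Drees} treated a multiplier block bootstrap, allowing for empirical thresholds and infinite families of extreme sets; see also \cite{DDSW}. The results of \cite{DMC,Drees} assume regular variation, restrict the clustering of extremes, and use blocks of length $o(\sqrt k)$. Three gaps separate them from the way the extremogram is used.
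\begin{enumerate}
\item[(i)] The lags form a fixed finite set, and the thresholds are confined to one scale.
\item[(ii)] The normal limit is degenerate where $\rho(h)=0$, as at all positive lags of a stochastic volatility (SV) model. Under independence the numerator of \eqref{eq:sext} has mean about $k^2/n$, which need not even be large.
\item[(iii)] A block bootstrap misses dependence at lags much longer than its blocks. This is visible in the five-minute returns analyzed in \cite{DMC}, whose extremogram has spikes at lags 79 and 158.
\end{enumerate}

We close these gaps with one construction. Theorem~\ref{thm:1} gives an asymptotically exact band for all lags $h\le n/2$, all thresholds, and all pairs of components of a series whose dimension may grow with $n$. Its width adapts to the standard error at each lag and threshold. The only assumption on the dependence is that it is weak outside some unknown set of $r$ lags. Theorem~\ref{thm:2} determines how large $r$ can be. The answer, $r=o(\sqrt k)$, is the familiar bound on the block length, but the lags may now lie anywhere, and knowing them would not improve the bound.

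The method is simple to describe. A classical variance estimator adds the {\em first} $D$ sample autocovariances; we add the {\em largest} $D$, wherever they occur. The difficulty is that the statistics at different lags have different dependence neighborhoods and very different scales, so that no common blocking is available. We measure all errors by the sum of their $D$ largest entries. This norm controls both the covariance estimates and the remainder in the Gaussian approximation.

Several earlier results are close to ours. Zhang \cite{Zhang} described the different limit behavior of sample tail autocorrelations at tail dependent and tail independent lags. Han et al.\ \cite{HLOW} bootstrapped the cross-quantilogram at fixed lags, uniformly over central quantiles. B\"ucher et al.\ \cite{BCEV} developed high-dimensional inference for tail dependence from independent observations. For ordinary autocovariances, Xiao and Wu \cite{XW14} studied the maximal deviation over a growing range of lags. The idea of selecting sample autocovariances by size, through thresholding, appears in Paparoditis and Politis \cite{PP} and Xiao and Wu \cite{XW12}. Our proofs borrow a recursion from Arratia and Baxendale \cite{AB}, the local form of Stein's method \cite{CGS,Rollin}, and the smoothing of maxima used by Chernozhukov et al.\ \cite{CCK}.

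The results have limits. Outside the exceptional lags we need a geometric or high polynomial mixing rate, which is more than \cite{DMC} asks for a fixed lag. Long memory, studied in \cite{SOS}, is not covered. The band is asymptotic, and the power of the logarithm in its correction for small counts has not been optimized.

Section~\ref{sec:mix} introduces the dependence condition, and Section~\ref{sec:band} contains the band and the main theorems. Section~\ref{sec:ex} gives examples, including one in which the stationary bootstrap fails. Section~\ref{sec:further} treats multivariate extremograms, return times and the limit $\rho(h)$. The proofs are collected in the Appendix.

\section{Brief Interlude into Sparse Mixing}\label{sec:mix}

Let $X_t=(X_{t,1},\ldots,X_{t,d})$, $t\in\bbz$, be strictly stationary. Both its law and $d$ may depend on $n$, so our limit statements are uniform over models which satisfy the same bounds. Fix an integer $w\ge2$. It will be the number of threshold comparisons in one summand; for \eqref{eq:sext}, $w=2$.

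For $\sigma$-fields $\mathcal A,\mathcal B$ let $\alpha(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,B\in\mathcal B}|P(A\cap B)-P(A)P(B)|$. For a finite set $S\subset\bbz$ with $0\in S=-S$, define
\[
\alpha(S)=\sup_{\Gamma\subset\bbz,\ |\Gamma|\le 2w}\alpha\big(\sigma(X_t:t\in\Gamma),\ \sigma(X_t:t\notin\Gamma+S)\big)\,.
\]
Given integers $r=r_n\ge1$, our {\em sparse mixing} condition is the following.
\begin{enumerate}
\item[(SM)] For all large $n$ there is a set $S=S_n$ with $|S|\le r$ and $\alpha(S)\le (nd)^{-4w-4}$.
\end{enumerate}
The statistician specifies $r$ but does not know $S$. Nothing is assumed about the diameter of $S$ or about the dependence at the lags in $S$.

Call a sequence {\em $T$-seasonal} if its restrictions to the residue classes modulo $T$ are independent copies of one stationary sequence, called its base. Every stationary sequence is $1$-seasonal.

\begin{lemma}\label{lem:mix}
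Let $V^{(1)},\ldots,V^{(q)}$ be independent, where $V^{(j)}$ is $T_j$-seasonal and its base has $\beta$-mixing coefficients at most $\beta_b$, $b\ge1$. Let $X_t=g(V^{(j)}_{t-f}:j\le q,\ f\in F)$ for a finite set $F\subset\bbz$ and a measurable function $g$. Then for each $b\ge 1$ there is a set $S$ with
\[
|S|\le q\,|F|^2(2b+1)\qquad\mbox{and}\qquad\alpha(S)\le 12\,w\,q\,|F|\,\beta_b\,.
\]
\end{lemma}

Suppose that $q$ and $|F|$ are bounded. If $\beta_b$ decays geometrically and $d$ grows at most polynomially, then (SM) holds with $r=\lceil\log^2n\rceil$, whatever the periods $T_j$ and the delays in $F$. If $\beta_b=O(b^{-a})$ and $d$ is fixed, it holds with $r=O(n^{(4w+4)/a})$.

\section{The Simultaneous Band for the Extremogram}\label{sec:band}

\subsection{Construction of the band}
A {\em coordinate} $\theta$ consists of $w$ triples $(h_a,i_a,u_a)$, with integers $0\le h_a\le n/2$, $1\le i_a\le d$ and thresholds $u_a\in\bbr$, together with two $\{0,1\}$-valued functions $J_t^\theta\le I_t^\theta$ of the indicators
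\[
I_{\{X_{t+h_a,i_a}>u_a\}}\,,\qquad a=1,\ldots,w\,.
\]
The functions do not depend on $t$. Put $H_\theta=\{h_1,\ldots,h_w\}$, $n_\theta=n-\max H_\theta$ and, with $0/0=0$,
\[
\rho_\theta=\frac{EJ_0^\theta}{EI_0^\theta}\,,\qquad K_\theta=\sum_{t=1}^{n_\theta}I_t^\theta\,,\qquad\wh\rho_\theta=\frac1{K_\theta}\sum_{t=1}^{n_\theta}J_t^\theta\,.
\]
We write $\theta=(h,u)$ for the coordinate which gives \eqref{eq:sext}. Define
\[
Y_t^\theta=J_t^\theta-\rho_\theta I_t^\theta\,,\qquad\wh Y_t^\theta=J_t^\theta-\wh\rho_\theta I_t^\theta\,,\qquad1\le t\le n_\theta\,,
\]
and set both to zero for other $t$. Then $EY_t^\theta=0$ and $|Y_t^\theta|,|\wh Y_t^\theta|\le1$. Let
\[
W_\theta=\sum_tY_t^\theta=K_\theta(\wh\rho_\theta-\rho_\theta)\,,\qquad\sigma_\theta^2=\var(W_\theta)\,,
\]
and, for coordinates $\theta,\eta$ and $l\in\bbz$,
\[
C_{\theta\eta}(l)=\sum_tY_t^\theta Y_{t+l}^\eta\,,\qquad A_{\theta\eta}(l)=\sum_t|Y_t^\theta Y_{t+l}^\eta|\,.
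\]
The observable sequences $\wh C_{\theta\eta}$ and $\wh A_{\theta\eta}$ are formed in the same way from $\wh Y$.

Put $D=w^2r$. For a finitely supported sequence $y$ on $\bbz$, let $\Lambda$ be the positions of its $D$ largest entries in absolute value, with ties broken by a fixed rule, and set
\[
\Top(y)=\sum_{l\in\Lambda}y(l)\,,\qquad\nD y=\sum_{l\in\Lambda}|y(l)|\,.
\]
Note that $\nD{\cdot}$ is a norm. Our estimator of $\cov(W_\theta,W_\eta)$ is
\[
\wh V_{\theta\eta}=\Top(\wh C_{\theta\eta})\,.
\]

At very high thresholds the counts are too small for a normal approximation. We therefore add a term to each variance. For a sequence $L=L_n\to\infty$, let
\begin{align*}
\nu_\theta&=\nD{EA_{\theta\theta}}+(DL)^2\,,& s_\theta^2&=\sigma_\theta^2+(DL\,\nu_\theta)^{2/3}\,,\\
\wh\nu_\theta&=\nD{\wh A_{\theta\theta}}+(DL)^2\,,&\wh s_\theta^{\,2}&=\max(\wh V_{\theta\theta},0)+(DL\,\wh\nu_\theta)^{2/3}\,.
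\end{align*}
Section~\ref{subsec:uni} shows when the added term is negligible.

Let $\Theta=\Theta_n$ be any non-random set of coordinates. Given the data, there are only finitely many distinct sequences $\wh Y^\theta$, so $(\wh V_{\theta\eta}/(\wh s_\theta\wh s_\eta))_{\theta,\eta\in\Theta}$ is a finite matrix once we identify coordinates with the same sequence. Take a positive semidefinite matrix closest to it in the maximum entry norm, and let $(G_\theta^\ast)$ be centered Gaussian with that covariance matrix. Write $P^\ast$ for probability given the data, and put
\[
M_n=\sup_{\theta\in\Theta}\frac{|W_\theta|}{\wh s_\theta}\,,\qquad M_n^\ast=\max_{\theta\in\Theta}|G_\theta^\ast|\,.
\]
For fixed $\gamma\in(0,1)$, let $\wh z$ be the $(1-\gamma)$-quantile of $M_n^\ast$ under $P^\ast$. The band is $\wh\rho_\theta\pm\wh z\,\wh s_\theta/K_\theta$, read as the whole line if $K_\theta=0$. For uncountable $\Theta$, probabilities may be taken as inner or outer probabilities.

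\subsection{Main results}
Our first result shows that the band has the nominal coverage.

\begin{theorem}\label{thm:1}
Let $(X_t)$ be strictly stationary with values in $\bbr^d$, and suppose that:
\begin{enumerate}
\item condition {\rm (SM)} holds, and each component of $X_0$ has a continuous distribution;
\item $L/\log^5(nd)\to\infty$;
\item $\liminf_n\sup_{\theta\in\Theta}\sigma_\theta/s_\theta>0$.
\end{enumerate}
Then $\sup_{\theta\in\Theta}|\wh s_\theta/s_\theta-1|\stp0$, $\wh z=O_P(\sqrt{\log(nd)})$,
\begin{equation}\label{eq:boot}
\sup_z\big|P^\ast(M_n^\ast\le z)-P(M_n\le z)\big|\stp0\,,
\end{equation}
and
\begin{equation}\label{eq:cover}
P\big(|\wh\rho_\theta-\rho_\theta|\le\wh z\,\wh s_\theta/K_\theta\ \mbox{ for all }\theta\in\Theta\big)\to1-\gamma\,.
\end{equation}
\end{theorem}

Condition (3) only asks for one non-degenerate coordinate. Since \eqref{eq:cover} is simultaneous, coordinates in $\Theta$ may be selected after seeing the data. In particular, empirical quantiles may serve as thresholds. The target is then the PA-extremogram at the threshold actually used.

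We next ask how many dependent lags can be tolerated. Take $d=1$, $w=2$ and $\theta=(h,u)$ with a fixed lag $h\ge1$. As the law may depend on $n$, we can take $u=1$. Fix $\kappa<2/3$ and $c_0\ge20$, and let $k=k_n\to\infty$ with $k\le n^\kappa$. For $r=r_n\ge3$, let $\mathcal P_n$ consist of the stationary laws for which there is a set $S$ with $|S|\le r$, $\alpha(S)\le n^{-12}$ and
\[
\frac k2\le nP(X_0>u)\le2k\,,\qquad\sum_{l\in S}\rho_u(|l|)\le c_0\,,\qquad\sigma_\theta^2\ge\frac k{c_0}\,.
\]
This is the classical situation in which $\wh\rho_u(h)$ converges at rate $\sqrt k$. Call an estimator of the law of $\sqrt k\,(\wh\rho_u(h)-\rho_u(h))$ {\em uniformly consistent} if its L\'evy distance from that law tends to zero in probability, uniformly over $\mathcal P_n$.

\begin{theorem}\label{thm:2}
A uniformly consistent estimator exists if and only if $r=o(\sqrt k)$. More precisely:
\begin{enumerate}
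\item If $r=o(\sqrt k)$, then along every sequence of laws in $\mathcal P_n$,
\[
\wh V_{\theta\theta}/\sigma_\theta^2\stp1\qquad\mbox{and}\qquad\wh V_{\theta\theta}^{-1/2}K_\theta\big(\wh\rho_u(h)-\rho_u(h)\big)\std N(0,1)\,.
\]
The estimator $N(0,k\max(\wh V_{\theta\theta},0)/K_\theta^2)$ is uniformly consistent.
\item If $\limsup_n r/\sqrt k>0$, no estimator is uniformly consistent, even if it is given the set $S$.
\end{enumerate}
\end{theorem}

Part (2) applies in particular to every resampling scheme.

\subsection{The band for the univariate extremogram}\label{subsec:uni}
We now examine the width under (SM), with $d=1$ and $w=2$. Let $\theta=(h,u)$, $p=P(X_0>u)$ and $\rho=\rho_u(h)$. Since $E|Y_t^\theta|\le2p\rho$, we have $\nu_\theta\le2Dnp\rho+(DL)^2$. Hence
\begin{equation}\label{eq:negl}
s_\theta/\sigma_\theta\to1\quad\mbox{if}\quad\frac{np\rho}{D^4L^2}\to\infty\quad\mbox{and}\quad\liminf_n\frac{\sigma_\theta^2}{np\rho}>0\,.
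\end{equation}
In that case the half-width is asymptotic to $\wh z\,\sigma_\theta/K_\theta$. For logarithmic $r$ and $L$, the expected number of joint exceedances need only exceed a power of $\log n$.

The last condition in \eqref{eq:negl} follows from the first if $D\rho\to0$, a regime in which the classical limit is degenerate. Indeed, covariances are at most $\alpha(S)$ in absolute value outside $D$ lags, so
\begin{gather*}
\var\Big(\sum_{t=1}^{n_\theta}J_t^\theta\Big)\ge n_\theta p\rho\,(1-Dp\rho)-n^2\alpha(S)\,,\\
\var(\rho K_\theta)\le D\rho\cdot n_\theta p\rho+n^2\alpha(S)\,.
\end{gather*}
If $r$ and $L$ are powers of $\log n$, we may take $h\notin S$ and $p=n^{-1/4}$. Then $\rho\sim p$, and \eqref{eq:negl} verifies condition (3) of Theorem~\ref{thm:1}. This proves the following result.

\begin{corollary}\label{cor:1}
Let $(X_t)$ be real-valued and strictly stationary with a continuous marginal distribution. Suppose that {\rm (SM)} holds with $w=2$ and $r=\lceil\log^2n\rceil$, as it does for every geometrically $\beta$-mixing sequence. Take $L=\log^6n$ and $\Theta=\{(h,u):1\le h\le n/2,\ u\in\bbr\}$, and put $b_u(h)=\wh z\,\wh s_{(h,u)}/K_{(h,u)}$. Then
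\[
P\big(|\wh\rho_u(h)-\rho_u(h)|\le b_u(h)\ \mbox{ for all }1\le h\le n/2,\ u\in\bbr\big)\to1-\gamma\,.
\]
\end{corollary}

For iid data, $\sigma_\theta^2=(n-h)p^2(1-p)$. If $np^2$ grows at least like a power of $n$, it follows that $\max_hb_u(h)=O_P(\sqrt{(\log n)/n})$. This order cannot be improved.

\begin{proposition}\label{prop:lower}
Fix a continuous marginal distribution and $u=u_n$ with $p\le1/2$ and $np^2/\log^2n\to\infty$. Suppose that a family of intervals covers $(\rho_u(h))_{1\le h\le n/2}$ with probability at least $1-\gamma-o(1)$ along every sequence of models with this marginal which satisfies {\rm (SM)} with $w=2$ and $r=51$. Then for iid data, with probability at least $1-2\gamma-o(1)$, one of the intervals has length at least $(1-p)\sqrt{(\log n)/(2n)}$.
\end{proposition}

\section{Examples of Sparse Serial Dependence}\label{sec:ex}

\subsection{Volatility models}
Under standard conditions on the noise, stationary GARCH$(1,1)$ processes and SV processes with autoregressive log-volatility are geometrically $\beta$-mixing \cite{CC,FZ}. Corollary~\ref{cor:1} applies to both, although only the former have clustered extremes in the limit.

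Next let $X_t=\exp(V_t^{(1)}+V_t^{(2)})Z_t$, where $V^{(1)}$ is a Gaussian AR(1) process, $V_t^{(2)}=\varphi V_{t-T}^{(2)}+\epsilon_t$ is Gaussian with $|\varphi|<1$, and $(Z_t)$ is iid with a continuous distribution. The three sequences are independent. Here $V^{(2)}$ describes volatility which returns at the same time on the next trading day. By Lemma~\ref{lem:mix}, the same band is valid uniformly over all periods $T\ge1$.

\subsection{Shocks with echoes}\label{subsec:echo}
The following construction is also used for Theorem~\ref{thm:2}. Take finitely many finite sets $F_i\subset\bbz$. Independently for all $i$ and $s\in\bbz$, place a shock of type $i$ at $s$ with probability $\pi_i$. It marks the times $s+F_i$. Let $I_t$ be the indicator that $t$ is marked, let $X_t$ be $I_t$ plus independent uniform noise on $(0,1)$, and take $\theta=(h,1)$. Then $\alpha(S)=0$ for $S=\bigcup_i(F_i-F_i)$.

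Put $\bar p=\sum_i\pi_i|F_i|$. Let $\wt I_t$ count the shocks marking $t$, and let $\wt J_t$ count those marking both $t$ and $t+h$. The variable $(J_t^\theta-\wt J_t)^2$ is at most the number of ordered pairs of distinct shocks marking $t$ and $t+h$, respectively. The same argument applies to $I_t$, so
\begin{equation}\label{eq:lin}
E(I_t-\wt I_t)^2\le\bar p^{\,2}\,,\qquad E(J_t^\theta-\wt J_t)^2\le\bar p^{\,2}\,.
\end{equation}
Thus, up to a centered error of variance $O(|S|n\bar p^{\,2})$, $W_\theta$ equals the centered version of $\sum_{t=1}^{n-h}(\wt J_t-\rho_\theta\wt I_t)$. This is a linear form in the independent shock indicators. A shock of type $i$ has a coefficient of absolute value at most $|F_i|$, which equals
\begin{equation}\label{eq:coef}
|F_i\cap(F_i-h)|-\rho_\theta|F_i|
\end{equation}
if all its marks lie in $[1,n-h]$.

Now take $h=1$, a fixed $m\ge2$, and
\[
F_1=\{0,T,\ldots,(m-1)T\}\,,\qquad F_2=F_1+\{0,1\}\,,\qquad\pi_1=\pi_2=\frac k{3mn}\,,
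\]
where $k,T\to\infty$ are both $o(n)$. Each isolated exceedance or pair of exceedances thus occurs $m$ times. We obtain $\rho_\theta\to1/3$ and $\sigma_\theta^2\sim2mk/27$.

Apply the stationary bootstrap with mean block length $b\to\infty$, $b=o(T)$, to $Y_1^\theta,\ldots,Y_{n_\theta}^\theta$. By \cite[Lemma~1]{PR}, the bootstrap variance of the sum is at most $\sum_{|l|<n_\theta}\omega(l)C_{\theta\theta}(l)$, where
\[
\omega(l)=\Big(1-\frac{|l|}{n_\theta}\Big)\Big(1-\frac1b\Big)^{|l|}+\frac{|l|}{n_\theta}\Big(1-\frac1b\Big)^{n_\theta-|l|}\,.
\]
We have $|EC_{\theta\theta}(l)|\le k$, and $EC_{\theta\theta}(l)=0$ unless $|l-jT|\le2$ for some $|j|<m$. At these lags $\omega(l)$ tends to $1$ if $j=0$ and to $0$ otherwise. By \eqref{eq:lin}, $\sum_{|l|\le2}EC_{\theta\theta}(l)\sim2k/27$. The expected bootstrap variance is therefore too small by a factor of at least $m-o(1)$. Such a $T$ exists for every choice of $b=o(n)$. On the other hand, (SM) holds with $r=6m$ for all $T$.

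\section{Further Extensions}\label{sec:further}

\subsection{Cross-extremograms and return times}
The cross-extremogram $P(X_{h,j}>v\mid X_{0,i}>u)$ is a coordinate with $w=2$. Theorem~\ref{thm:1} covers all $i,j,h,u,v$ at once, and the components need not have comparable tails. Lower tails and absolute values are included by appending $-X_{t,i}$ and $|X_{t,i}|$ as components. The trivariate extremograms of \cite{DMC} are coordinates with $w=3$, and their return times extremogram at a lag $h$ is a coordinate when $h<w$.

\subsection{The limiting extremogram}
Resampling does not account for the bias $\rho_u(h)-\rho(h)$, as noted in \cite{DMC}. A band over all thresholds can do so if the bias shows in the comparison of two thresholds. Suppose that, for a set of lags $H\subset[1,n/2]$,
\begin{equation}\label{eq:self}
|\rho_u(h)-\rho(h)|\le B\,|\rho_u(h)-\rho_{2u}(h)|\,,\qquad u\ge u_0\,,\ h\in H\,.
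\end{equation}
This is an analog of the self-similarity condition of Gin\'e and Nickl \cite{GN}. For a fixed law and lag, it holds for large $B$ and $u_0$ if $|\rho_u(h)-\rho(h)|$ is regularly varying with a negative index. The index need not be known, since $B$ and $u_0$ may tend slowly to infinity with $n$. Put
\[
R_u(h)=b_u(h)+B\big(|\wh\rho_u(h)-\wh\rho_{2u}(h)|+b_u(h)+b_{2u}(h)\big)\,.
\]
On the event in Corollary~\ref{cor:1}, the triangle inequality gives the next result.

\begin{corollary}
Assume \eqref{eq:self} and the conditions of Corollary~\ref{cor:1}. With probability at least $1-\gamma-o(1)$, for all $h\in H$ and $u\ge u_0$,
\[
|\wh\rho_u(h)-\rho(h)|\le R_u(h)\le B\,|\rho_u(h)-\rho_{2u}(h)|+(1+2B)\big(b_u(h)+b_{2u}(h)\big)\,.
\]
\end{corollary}

One may therefore choose the threshold at each lag by minimizing $R_u(h)$. This retains the coverage and balances bias against sampling error.

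\section{Appendix: Proofs}

We write $\alpha=\alpha(S)$ and $x=\log(nd)$, and take $n$ large. The letter $c$ stands for constants depending only on $w$. If two variables have mixing coefficient at most $\alpha$, their covariance is at most $\alpha$ in absolute value when they take values in $[0,1]$, and at most $4\alpha$ when they take values in $[-1,1]$.

\subsection{Proof of Lemma~\ref{lem:mix}}
Consider one base sequence, a set of $a$ time points, and the set of all times at distance more than $b$ from these points. The union of the two sets splits into at most $2a+1$ consecutive groups, each contained in one set, with gaps larger than $b$. Splitting off one group at a time shows that the joint law is within $2a\beta_b$ in total variation of the product of the laws of the groups. The same is true for each set separately. So the joint law is within $6a\beta_b$ of the product of its two marginals.

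Now take $S=F-F+\bigcup_jT_j\{-b,\ldots,b\}$. The variables $X_t$, $t\in\Gamma$, involve $V^{(j)}$ at the at most $2w|F|$ times in $\Gamma-F$. The variables $X_t$, $t\notin\Gamma+S$, involve it only outside $\Gamma-F+T_j\{-b,\ldots,b\}$. Apply the first bound to each independent copy and add the distances. \qed

\subsection{Auxiliary results}
The first lemma explains why the lags need not be identified correctly.

\begin{lemma}\label{lem:top}
If $y$ has at most $D$ non-zero entries and $e$ is finitely supported, then $|\Top(y+e)-\sum_ly(l)|\le3\nD e$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the set selected for $y+e$, and let $\Lambda_0$ be a set of size $D$ containing the support of $y$. The difference equals
\[
\sum_{\Lambda_0}e+\sum_{\Lambda\setminus\Lambda_0}e-\sum_{\Lambda_0\setminus\Lambda}(y+e)\,.
\]
The last two index sets have the same size. By the choice of $\Lambda$, we get $\sum_{\Lambda_0\setminus\Lambda}|y+e|\le\sum_{\Lambda\setminus\Lambda_0}|e|$.
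\end{proof}

The next lemma adapts the recursion of \cite{AB} to approximate independence.

\begin{lemma}\label{lem:conc}
Let $Z$ be a sum of at most $n$ variables $\xi_t\in[0,1]$, and let $\mu=EZ$. Suppose that for each $t$ there is a set $B_t\ni t$ with $|B_t|\le\Delta$ such that $\xi_t$ and $(\xi_s)_{s\notin B_t}$ have mixing coefficient at most $\alpha$. Then, for integers $j\ge1$ and real $y\ge1$,
\begin{align}
P(Z\ge\mu+2j\Delta)&\le\big(\mu/(\mu+j\Delta)\big)^j+n\alpha\,,\label{eq:bennett}\\
P\big(|Z-\mu|\ge3\sqrt{\Delta\mu y}+6\Delta y\big)&\le2e^{-y}+2n\alpha\,.\label{eq:bern}
\end{align}
\end{lemma}
\begin{proof}
Assume $\mu>0$. Put $Z_t=\sum_{s\notin B_t}\xi_s$, so that $Z-\Delta\le Z_t\le Z$. For $z\ge0$,
\begin{gather*}
zP(Z\ge z)\le\sum_tE\big(\xi_tI_{\{Z_t\ge z-\Delta\}}\big)\le\mu P(Z\ge z-\Delta)+n\alpha\,,\\
\mu P(Z\le z)\le\sum_tE\big(\xi_tI_{\{Z_t\le z\}}\big)+n\alpha\le(z+\Delta)P(Z\le z+\Delta)+n\alpha\,.
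\end{gather*}
Let $a_i=P(Z\ge\mu+i\Delta)-n\alpha$ and $b_i=P(Z\le\mu-i\Delta)-n\alpha$. Since $\Delta\ge1$,
\[
a_i\le\frac{\mu}{\mu+i\Delta}\,a_{i-1}\quad(i\ge1)\,,\qquad b_i\le\Big(1-\frac{(i-1)\Delta}\mu\Big)b_{i-1}\quad(2\le i\le\mu/\Delta)\,.
\]
Iteration gives \eqref{eq:bennett} and $b_{2j}\le\exp(-j^2\Delta/\mu)$, the latter being trivial if $2j>\mu/\Delta$. For \eqref{eq:bern}, take $j=\lceil\max(2y,\sqrt{2y\mu/\Delta})\rceil$ and use $\log(1+v)\ge\min(1,v)/2$.
\end{proof}

The product $Y_t^\theta Y_{t+l}^\eta$ involves only the times $t+\Gamma$, where $\Gamma=H_\theta\cup(l+H_\eta)$. Lemma~\ref{lem:conc} therefore applies to its positive part, its negative part and its absolute value, with $B_t=t+\Gamma-\Gamma+S$ and $\Delta=4D$, whatever the lags.

Put $S_{\theta\eta}=S+H_\theta-H_\eta$, so that $|S_{\theta\eta}|\le D$. For $l\notin S_{\theta\eta}$, the variable $Y_{t+l}^\eta$ involves only times outside $t+H_\theta+S$. Since the $Y$'s are centered,
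\begin{equation}\label{eq:off}
\sum_{l\notin S_{\theta\eta}}|EC_{\theta\eta}(l)|\le4n^2\alpha\le1\,,\qquad\sum_lEC_{\theta\eta}(l)=\cov(W_\theta,W_\eta)\,.
\end{equation}

\begin{lemma}\label{lem:scale}
Under {\rm (SM)}, all coordinates satisfy $\nD{EA_{\theta\eta}}\le c\sqrt{\nu_\theta\nu_\eta}$ and
\begin{equation}\label{eq:scale}
DL\le s_\theta\,,\qquad DL\sqrt{\nu_\theta}\le s_\theta^2\le2\nu_\theta\,,\qquad DL\,\nu_\theta\le s_\theta^3\,.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:off}, $\sigma_\theta^2\le\nu_\theta$. Together with $\nu_\theta\ge(DL)^2$, this gives \eqref{eq:scale}.

Let $q_\theta=E|Y_1^\theta|$ and $\|Y^\theta\|_1=\sum_t|Y_t^\theta|$. Write each term of $EA_{\theta\eta}(l)$ as a covariance plus $q_\theta q_\eta$. The covariances with $l\notin S_{\theta\eta}$ have total absolute value at most $n^2\alpha$. Hence $\var(\|Y^\theta\|_1)\le\nu_\theta$ and
\[
\nD{EA_{\theta\eta}}\le\cov(\|Y^\theta\|_1,\|Y^\eta\|_1)+2Dnq_\theta q_\eta+2n^2\alpha\,.
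\]
By the Cauchy--Schwarz inequality it remains to show that $Dnq_\theta^2\le8\nu_\theta$. This is clear if $D\ge n/8$. Otherwise at least $D$ lags $l\in[0,n/4]$ lie outside $S_{\theta\theta}$. As $n_\theta\ge n/2$, each of them has $EA_{\theta\theta}(l)\ge nq_\theta^2/4-n\alpha$, and summing over $D$ of them gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}
Put $\varepsilon=\sqrt x/L$ and write $\|\cdot\|$ for the maximum norm.

\medskip\noindent{\em Step 1: a grid and a good event.}
For each component, divide the line into $n$ left-open intervals, called cells, of probability $1/n$. Let $\theta^\circ$ be obtained from $\theta$ by moving each threshold to a finite endpoint of its cell. The set $\Theta^\circ=\{\theta^\circ:\theta\in\Theta\}$ has $N\le c(nd)^{2w}$ elements.

Apply \eqref{eq:bern} with $y=(4w+3)x$ to at most $cn(nd)^{4w}$ sums. By (SM) we obtain an event $\mathcal E$ with $P(\mathcal E^c)\le c(nd)^{-2}$ on which each cell contains at most $cDx$ observations and, for all $\theta,\eta\in\Theta^\circ$ and all $l$,
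\begin{gather*}
K_\theta\le2EK_\theta+cDx\,,\\
|C_{\theta\eta}(l)-EC_{\theta\eta}(l)|+|A_{\theta\eta}(l)-EA_{\theta\eta}(l)|\le c\Big(\sqrt{Dx\,EA_{\theta\eta}(l)}+Dx\Big)\,.
\end{gather*}
Sum over any $D$ lags and use the Cauchy--Schwarz inequality and Lemma~\ref{lem:scale}. On $\mathcal E$ this gives
\begin{equation}\label{eq:dev}
\begin{split}
\nD{C_{\theta\eta}-EC_{\theta\eta}}&+\nD{A_{\theta\eta}-EA_{\theta\eta}}\\
&\le c\big(D\sqrt x\,(\nu_\theta\nu_\eta)^{1/4}+D^2x\big)\le c\,\varepsilon s_\theta s_\eta\,.
\end{split}
\end{equation}
In particular, $\nD{A_{\theta\eta}}\le c\sqrt{\nu_\theta\nu_\eta}$ on $\mathcal E$.

\medskip\noindent{\em Step 2: Gaussian approximation on the grid.}
Let $U=(W_\theta/s_\theta)_{\theta\in\Theta^\circ}$ have covariance matrix $\Sigma$, and let $G\sim N(0,\Sigma)$ be independent of the data. We show that, for each $z_0>0$,
\begin{equation}\label{eq:ga}
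\sup_{z\ge z_0}\big|P(\|U\|\le z)-P(\|G\|\le z)\big|\to0\,.
\end{equation}

Choose $c_1=c_1(w)$ with $2N\exp(-c_1^2x/2)\le1/n$. Since $\Sigma_{\theta\theta}\le1$, we have $P(\|G\|>c_1\sqrt x)\le1/n$. Nazarov's inequality \cite{CCKN} states that the maximum of $m$ centered jointly Gaussian variables, with standard deviations at least $\underline\sigma$, falls in a given interval of length $\delta$ with probability at most $\delta(\sqrt{2\log m}+2)/\underline\sigma$. The coordinates of $G$ with standard deviation below $z_0/(2c_1\sqrt x)$ are all bounded by $z_0/2$, except with probability at most $1/n$. Applying the inequality to the other coordinates and their negatives gives
\begin{equation}\label{eq:anti}
P(z<\|G\|\le z+\delta)\le c\,\delta x/z_0+1/n\,,\qquad z\ge z_0/2\,,\ \delta>0\,.
\end{equation}

Fix $a\in(0,1)$, and put $\delta=a/x$ and $\lambda=\log(2N)/\delta$. The function
\[
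F(y)=\lambda^{-1}\log\sum_\theta(e^{\lambda y_\theta}+e^{-\lambda y_\theta})
\]
lies between $\|y\|$ and $\|y\|+\delta$. Let $g_0$ be a fixed smooth non-increasing function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then $g(y)=g_0((F(y)-z-\delta)/\delta)$ satisfies
\begin{equation}\label{eq:sand}
I_{\{\|y\|\le z\}}\le g(y)\le I_{\{\|y\|\le z+2\delta\}}\,.
\end{equation}
Let $v_\theta(y)$ be the probability weights proportional to $\cosh(\lambda y_\theta)$. We have $\lambda\le cx^2/a$. Direct differentiation bounds a derivative of $g$ of order $j\le3$ by $c_ax^{2j-1}$ times a sum over the partitions of its $j$ indices into groups of equal indices, where each group contributes one factor $v$. Here $c_a$ depends only on $a$ and $w$. Consequently,
\[
\sum_\theta|\partial_\theta g|\le c_ax\,,\qquad\sum_{\theta,\eta}|\partial_{\theta\eta}g|\le c_ax^3\,,\qquad\sum_{\theta,\eta,\zeta}\ \sup_{\|y'\|\le1/L}|\partial_{\theta\eta\zeta}g(y+y')|\le c_ax^5\,.
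\]
The last bound uses that $\lambda\le L$, so that the weights change by a factor of at most $e^2$; compare \cite{CCK}.

Let $g_\tau(y)=Eg(\sqrt\tau\,y+\sqrt{1-\tau}\,G)$. Gaussian integration by parts gives
\begin{equation}\label{eq:interp}
Eg(U)-Eg(G)=\int_0^1E\Big[\sum_\theta U_\theta\,\partial_\theta g_\tau(U)-\sum_{\theta,\eta}\Sigma_{\theta\eta}\,\partial_{\theta\eta}g_\tau(U)\Big]\frac{d\tau}{2\tau}\,.
\end{equation}
We give each summand $Y_t^\theta$ its own neighborhood in each coordinate. Let $Z_{\theta t}$ be the vector with entries
\[
Z_{\theta t}^\eta=s_\eta^{-1}\sum_{l\in S_{\theta\eta}}Y_{t+l}^\eta\,,\qquad\eta\in\Theta^\circ\,.
\]
Then $\|Z_{\theta t}\|\le1/L$, and $U-Z_{\theta t}$ involves only times outside $t+H_\theta+S$. Hence
\[
\big|E\big(Y_t^\theta\,\partial_\theta g_\tau(U-Z_{\theta t})\big)\big|\le c_a\sqrt\tau\,x\,\alpha\,.
\]
Insert $U_\theta=\sum_tY_t^\theta/s_\theta$ in \eqref{eq:interp}, subtract these terms, and expand $\partial_\theta g_\tau(U-Z_{\theta t})$ around $U$ to first order. We obtain
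\begin{equation}\label{eq:stein}
|Eg(U)-Eg(G)|\le c_a\Big(xnN\alpha+x^3E\max_{\theta,\eta}|\wt\Sigma_{\theta\eta}-\Sigma_{\theta\eta}|+x^5E\max_{\theta,\eta,\zeta}Q_{\theta\eta\zeta}\Big)\,,
\end{equation}
where
\[
\wt\Sigma_{\theta\eta}=\frac1{s_\theta s_\eta}\sum_{l\in S_{\theta\eta}}C_{\theta\eta}(l)\,,\qquad Q_{\theta\eta\zeta}=\frac1{s_\theta}\sum_t|Y_t^\theta Z_{\theta t}^\eta Z_{\theta t}^\zeta|\,.
\]
On $\mathcal E$ we have $|\wt\Sigma_{\theta\eta}-\Sigma_{\theta\eta}|\le c\varepsilon$ by \eqref{eq:off} and \eqref{eq:dev}. Moreover,
\[
s_\theta s_\eta s_\zeta\,Q_{\theta\eta\zeta}\le\sum_{l\in S_{\theta\eta}}\sum_{l'\in S_{\theta\zeta}}\sum_t|Y_t^\theta|\,|Y_{t+l}^\eta|\,|Y_{t+l'}^\zeta|\,.
\]
Replacing the third factor by $1$ bounds this sum by $D\nD{A_{\theta\eta}}$, and replacing the second gives $D\nD{A_{\theta\zeta}}$. Replacing the first gives $\sum_l\sum_{l'}A_{\eta\zeta}(l'-l)\le D\nD{A_{\eta\zeta}}$. On $\mathcal E$, the geometric mean of the three bounds is at most
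\[
cD(\nu_\theta\nu_\eta\nu_\zeta)^{1/3}\le c\,s_\theta s_\eta s_\zeta/L
\]
by \eqref{eq:scale}. Thus $Q_{\theta\eta\zeta}\le c/L$ on $\mathcal E$, however different the three scales are.

On $\mathcal E^c$ both maxima in \eqref{eq:stein} are at most $n+1$. The right-hand side of \eqref{eq:stein} is therefore at most $c_ax^5(L^{-1}+(nd)^{-1})$, which tends to zero and does not depend on $z$. By \eqref{eq:anti} and \eqref{eq:sand}, the upper limit of the supremum in \eqref{eq:ga} is at most $ca/z_0$. Letting $a\to0$ proves \eqref{eq:ga}. In particular, the event $\mathcal E'=\mathcal E\cap\{\|U\|\le c_1\sqrt x\}$ has probability tending to one.

\medskip\noindent{\em Step 3: all thresholds and estimated scales.}
Let $\theta\in\Theta$. The pairs $(I_t,J_t)$ for $\theta$ and $\theta^\circ$ differ only if one of $w$ observations falls in a specified cell. This has probability at most $w/n$, and on $\mathcal E$ it happens for at most $cDx$ values of $t\le n_\theta$. From $EJ_0^\theta=\rho_\theta EI_0^\theta$ we get $|\rho_\theta-\rho_{\theta^\circ}|\,EI_0^{\theta^\circ}\le2w/n$. Using also the bound on $K_{\theta^\circ}$ from Step~1, we obtain
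\begin{equation}\label{eq:l1}
E\|Y^\theta-Y^{\theta^\circ}\|_1\le4w\,,\qquad\|Y^\theta-Y^{\theta^\circ}\|_1\le cDx\quad\mbox{on }\mathcal E\,.
\end{equation}
The first bound gives $|\nu_\theta-\nu_{\theta^\circ}|\le cD$ and
\[
\var(W_\theta-W_{\theta^\circ})\le D\sum_tE(Y_t^\theta-Y_t^{\theta^\circ})^2+cn^2\alpha\le cD\,.
\]
Hence $s_\theta/s_{\theta^\circ}=1+O(1/L)$ uniformly in $\theta$.

From now on we work on $\mathcal E'$. Since $\|\wh Y^\theta-Y^\theta\|_1=|W_\theta|$, the second bound in \eqref{eq:l1} gives
\[
\|\wh Y^\theta-Y^{\theta^\circ}\|_1\le|W_{\theta^\circ}|+cDx\le c\sqrt x\,s_{\theta^\circ}\,.
\]
All entries of these sequences are bounded by one, so
\[
\nD{\wh C_{\theta\eta}-C_{\theta^\circ\eta^\circ}}\le cD\sqrt x\,(s_{\theta^\circ}+s_{\eta^\circ})\le c\,\varepsilon s_{\theta^\circ}s_{\eta^\circ}\,,
\]
and the same holds for $\wh A_{\theta\eta}-A_{\theta^\circ\eta^\circ}$. Apply Lemma~\ref{lem:top} with $y$ equal to $EC_{\theta^\circ\eta^\circ}$ restricted to $S_{\theta\eta}$, and use \eqref{eq:off} and \eqref{eq:dev}. Uniformly in $\theta,\eta\in\Theta$,
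\[
|\wh V_{\theta\eta}-\cov(W_{\theta^\circ},W_{\eta^\circ})|\le c\,\varepsilon s_{\theta^\circ}s_{\eta^\circ}\,,\qquad|\wh\nu_\theta-\nu_{\theta^\circ}|\le c\,\varepsilon\nu_{\theta^\circ}\,.
\]
Therefore $\wh s_\theta/s_{\theta^\circ}=1+O(\varepsilon)$, which proves the first assertion of the theorem. It also follows that
\begin{equation}\label{eq:close}
\big|M_n-\|U\|\big|\le cx/L\,,\qquad\Big|\frac{\wh V_{\theta\eta}}{\wh s_\theta\wh s_\eta}-\Sigma_{\theta^\circ\eta^\circ}\Big|\le c\,\varepsilon\,.
\end{equation}
As $x^2/L\to0$, \eqref{eq:anti} shows that \eqref{eq:ga} holds with $M_n$ in place of $\|U\|$.

\medskip\noindent{\em Step 4: the critical value.}
Choose one coordinate for each distinct sequence $\wh Y^\theta$. On these coordinates $(\Sigma_{\theta^\circ\eta^\circ})$ is positive semidefinite. By \eqref{eq:close}, the correction to a positive semidefinite matrix changes each entry by at most $c\varepsilon$. So the conditional covariance of $G_\theta^\ast$ and $G_\eta^\ast$ is within $c\varepsilon$ of $\Sigma_{\theta^\circ\eta^\circ}$ for all $\theta,\eta\in\Theta$.

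Next choose one coordinate for each distinct pair $(\wh Y^\theta,\theta^\circ)$. There are at most $e^{cx}$ such pairs. On this index set, $(G_\theta^\ast)$ and $(G_{\theta^\circ})$ have maximum norms $M_n^\ast$ and $\|G\|$. Construct $g$ as in Step~2 for this index set. Interpolating between the two Gaussian vectors and integrating by parts shows that the two expectations of $g$, given the data, differ by at most $c_ax^3\varepsilon\to0$. By \eqref{eq:anti} and \eqref{eq:sand},
\[
\sup_{z\ge z_0}|P^\ast(M_n^\ast\le z)-P(\|G\|\le z)|\stp0\,.
\]

By condition (3), some coordinate of $G$ has variance bounded away from zero. Hence $\limsup_nP(\|G\|\le z_0)\to0$ as $z_0\to0$, and by monotonicity both approximations extend to all $z$. This proves \eqref{eq:boot} and $P(\wh z\le c_1\sqrt x)\to1$.

Finally, $\|G\|$ has a continuous distribution. For small fixed $a>0$, with probability tending to one, $\wh z$ lies between its non-random quantiles of orders $1-\gamma-a$ and $1-\gamma+a$. Thus $P(M_n\le\wh z)\to1-\gamma$, which is \eqref{eq:cover}. \qed

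\subsection{Proof of Theorem~\ref{thm:2}}
We drop the index $\theta$ and write $p=P(X_0>u)$ and $S'=S_{\theta\theta}\supset S$.

\medskip\noindent{\em Part (1).}
Put $b=1-3\kappa/2>0$. Then $D=4r=o(\sqrt k)$ and $Dp=o(n^{-b})$. Since $|Y_t|\le I_t$, we have $EA(l)\le np\rho_u(|l|)$ for all $l$, and $EA(l)\le np^2+n\alpha\le3kp$ for $l\notin S$. Hence $\nD{EA}=O(k)$, and $\sigma^2$ is of exact order $k$. Similarly $\var(K)=O(k)$, so $K/EK\stp1$.

By Lemma~\ref{lem:top}, \eqref{eq:off} and $\|\wh Y-Y\|_1=|W|$,
\[
|\wh V-\sigma^2|\le1+3\Big(\sum_{l\in S'}|C(l)-EC(l)|+D\max_{l\notin S'}A(l)+2D|W|\Big)\,.
\]
The last term is $O_P(D\sqrt k)=o_P(k)$. The neighborhoods used after Lemma~\ref{lem:conc} give $\var(C(l))\le4D\,EA(l)+4n^2\alpha$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:l2}
E\sum_{l\in S'}|C(l)-EC(l)|=O(D\sqrt k)=o(k)\,.
\end{equation}
For the middle term, fix $a>0$ and apply \eqref{eq:bennett} with $\Delta=4D$ and $j=\lfloor ak/(16D^2)\rfloor\to\infty$. For $l\notin S'$ and $\mu=EA(l)$, we have $\mu+2j\Delta\le ak/D$ for large $n$, and $\mu/(j\Delta)=O(Dp)=o(n^{-b})$. Hence
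\[
P\Big(D\max_{l\notin S'}A(l)\ge ak\Big)\le2n\,(n^{-bj}+n\alpha)\to0\,.
\]
This proves $\wh V/\sigma^2\stp1$.

Let $f,f',f''$ be bounded, and put $Z_t=\sum_{l\in S'}Y_{t+l}$. Then $E\big(Y_tf((W-Z_t)/\sigma)\big)=O(\alpha)$ and $\sum_tE(|Y_t|Z_t^2)\le D\nD{EA}$. Taylor's formula gives
\[
E\Big[\frac W\sigma f\Big(\frac W\sigma\Big)-f'\Big(\frac W\sigma\Big)\Big]=O\Big(\frac{n\alpha}\sigma+E\Big|\frac1{\sigma^2}\sum_{l\in S'}C(l)-1\Big|+\frac{Dk}{\sigma^3}\Big)\,.
\]
This tends to zero by \eqref{eq:off} and \eqref{eq:l2}. By Stein's characterization of the normal law \cite{CGS}, $W/\sigma\std N(0,1)$. The remaining claims follow from Slutsky's lemma.

\medskip\noindent{\em Part (2).}
Choose $a\in(0,1]$ and a subsequence along which $g=\lfloor a\sqrt k\rfloor$ satisfies $2g-1\le r$. For $\lambda\in\{0,1\}$, use the model of Section~\ref{subsec:echo} with
\begin{gather*}
F_1=\{0\}\,,\qquad F_2=\{0,h\}\,,\qquad F_3=\{0,h,\ldots,(g-1)h\}\,,\\
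\pi_1=\pi_2=k/(3n)\,,\qquad\pi_3=\lambda/n\,.
\end{gather*}
Both models have $\alpha(S)=0$ for the same set $S=F_3-F_3$, which has $2g-1$ elements. By \eqref{eq:lin}, $np\sim k$ and $\rho_u(h)\to1/3$. Also,
\[
\sum_{l\in S}\rho_u(|l|)\le p^{-1}\Big(\sum_i\pi_i|F_i|^2+|S|\bar p^{\,2}\Big)\le5/3+a^2+o(1)\,.
\]
The error in the linearization of $W$ has variance $O(gk^2/n)=o(k)$. Shocks whose marks cross an end of $[1,n-h]$ contribute variance $O((k+g^3)/n)=o(k)$. For the other shocks, the coefficients \eqref{eq:coef} are asymptotic to $-1/3$, $1/3$ and $2a\sqrt k/3$. Therefore $\sigma^2/k\to2/27+4a^2\lambda/9$, and both models eventually belong to $\mathcal P_n$. Since $K/k\stp1$,
\[
\sqrt k\,(\wh\rho_u(h)-\rho_u(h))\std N(0,2/27)+\frac{2a}3\,(\Pi_\lambda-\lambda)\,,
\]
where $\Pi_\lambda$ is an independent Poisson variable with mean $\lambda$. The two limit laws are different.

Under $\lambda=1$, with probability tending to $e^{-1}$, no shock of type 3 marks a time in $[1,n]$. Given this event, the sample has exactly its law under $\lambda=0$. An estimator which is consistent under $\lambda=0$ is therefore close to the wrong limit under $\lambda=1$ with probability at least $e^{-1}-o(1)$. \qed

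\subsection{Proof of Proposition~\ref{prop:lower}}
Put $Z_t=(I_{\{X_t>u\}}-p)/\sqrt{p(1-p)}$ and $\tau=\sqrt{(\log n)/(2n)}$. For $n/3<h\le n/2$, let $P_h$ be the $h$-seasonal law whose base is the stationary Markov chain with transition density $1+\tau Z_tZ_{t+h}$ with respect to the marginal distribution. This chain has $\beta_b\le\tau^b$, so Lemma~\ref{lem:mix} with $b=25$ gives (SM) with $r=51$. Under $P_h$ we have $\rho_u(h)=p+\tau(1-p)$. The likelihood ratio of the sample with respect to the iid law is
\[
\mathcal L_h=\prod_{t=1}^{n-h}(1+\tau Z_tZ_{t+h})\,.
\]
All expectations below refer to the iid law. Note that $|EZ_0^j|\le p^{-(j-2)/2}$ for $j\ge2$.

The edges $\{t,t+h\}$ form disjoint paths of at most two edges. Hence $E\mathcal L_h^2\le\exp(n\tau^2+n\tau^4/p)=O(\sqrt n)$.

For $h\ne h'$, expand $E(\mathcal L_h\mathcal L_{h'})$ over the edge subsets of the graph with edges of lengths $h$ and $h'$. This graph has degrees at most four and no triangles. Each term factorizes over connected components, and a component with a vertex of degree one gives zero. Any other component has $e\ge4$ edges and $v\ge e/2$ vertices, so its factor is at most $\tau^ep^{-(e-v)}\le(\tau/\sqrt p)^e$ in absolute value. There are at most $n16^e$ connected subgraphs with $e$ edges, because each is traced by a walk of length $2e$. Since $n\tau^4/p^2\to0$,
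\[
E(\mathcal L_h\mathcal L_{h'})\le\exp\Big(n\sum_{e\ge4}(16\tau/\sqrt p)^e\Big)\to1\,.
\]
The average of the $\mathcal L_h$ thus converges to one in mean square, and the mixture of the laws of the sample under the $P_h$ approaches the iid law in total variation.

Under this mixture, some interval contains $p+\tau(1-p)$ with probability at least $1-\gamma-o(1)$. The same is then true for iid data. For iid data, all the intervals also contain $p$ with probability at least $1-\gamma-o(1)$. Intersecting the two events proves the claim. \qed

\end{document}
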